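\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage[english]{babel}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\norm}[1]{{\left\Vert #1 \right\Vert}}
\renewcommand{\epsilon}{\varepsilon}

\title{Maximal displacement of branching Brownian motion, uniformly~in~the~dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the largest distance to the origin at time $t$ in a branching Brownian motion in $\R^d$, up to an error that is tight uniformly in both $t$ and $d$. We also determine its whole right tail, up to absolute constants. The logarithmic correction changes form when $t$ is of order $d$, and again when $t$ is of order $d^2$. When $t$ and $d$ both go to infinity, at any relative speed, the fluctuations are asymptotically logistic.
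\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \textit{branching Brownian motion} (BBM) in $\R^d$ begins with one individual at the origin. Each individual follows a standard Brownian motion and is replaced, at rate $1$, by two children born at its position. Different individuals move and branch independently. We denote by $\calN_t$ the population at time $t$, by $(X_s(u), s \leq t)$ the ancestral path of $u \in \calN_t$, and by $R_t = \max_{u \in \calN_t} \norm{X_t(u)}$ the maximal displacement. The letter $B$ stands for a standard Brownian motion in $\R^d$.

Extending the one-dimensional result of Bramson \cite{Bra78}, Mallein \cite{Mal15} showed that for each fixed $d$, the family $R_t - \sqrt{2}t - \frac{d-4}{2\sqrt{2}} \log t$ is tight. He also obtained the bounds
\begin{equation}
  \label{eqn:mallein}
  \frac{y e^{-\sqrt{2}y}}{C_d} \leq \P\left( R_t \geq \sqrt{2}t + \frac{d-4}{2\sqrt{2}} \log t + y \right) \leq C_d\, y e^{-\sqrt{2}y}, \qquad 1 \leq y \leq t^{1/2},
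\end{equation}
with a constant $C_d$ that depends on the dimension. Kim, Lubetzky and Zeitouni \cite{KLZ23} improved tightness to convergence in law: for each $d \geq 2$ there is a positive random variable $Z_d$ such that
\begin{equation}
  \label{eqn:klz}
  \lim_{t \to \infty} \P\left( R_t \leq \sqrt{2}t + \frac{d-4}{2\sqrt{2}} \log t + y \right) = \E\left[\exp\left(-Z_d e^{-\sqrt{2}y}\right)\right], \qquad y \in \R.
\end{equation}
Berestycki, Kim, Lubetzky, Mallein and Zeitouni \cite{BKLMZ24} described the extremal process, and expressed $Z_d$ through the derivative martingale of \cite{SBM21}. The shape of the front is studied in \cite{KiZ24}, the almost sure upper envelope of $R_t$ in \cite{GMR26}, and radially symmetric branching random walks in \cite{BeG23}.

All these results let $t \to \infty$ in a fixed dimension. They do not say how large $t$ has to be in terms of $d$, nor where $R_t$ lies before that time. Their centring cannot be valid uniformly in $d$: at time $t = d$ it is of order $d \log d$, while $R_t$ is of order $d$. We give here a version of Mallein's theorem that holds for all pairs $(t,d)$, with constants free of the dimension. We then find the limit law when $d$ grows with $t$. To our knowledge, neither question has been treated before.

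For $x \geq 0$, let $\Lambda(x) \geq 0$ and $g(x)$ be defined by
\[
  \Lambda(x) - \frac{d}{2} \log\left( 1 + \frac{2\Lambda(x)}{d} \right) = x, \qquad g(x) = \Lambda(x) - x.
\]
We set
\begin{equation}
  \label{eqn:parameters}
  r_t = \sqrt{t(d + 2\Lambda(t))}, \qquad \theta_t = \frac{2\Lambda(t)}{r_t}, \qquad \ell_t = g(t \wedge d^2), \qquad b_t = \log \frac{\Lambda(t)^2}{\ell_t\sqrt{d}},
\end{equation}
and
\[
  m_t = r_t - \frac{b_t}{\theta_t}, \qquad \pi_t(y) = 1 \wedge \frac{\ell_t + y}{t}.
\]
These quantities depend on $d$, and $\theta_t$ always lies in $[\sqrt{2},2]$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that for all $d \geq 1$, $t \geq 1$ and $y \geq 0$,
\begin{equation}
  \label{eqn:tight}
  \P(|R_t - m_t| \geq y) \leq C e^{-y/C}
\end{equation}
and
\begin{equation}
  \label{eqn:wholeTail}
  \frac{\pi_t(y)}{C} \leq \frac{\P(R_t \geq m_t + y)}{e^t\, \P(\norm{B_t} \geq m_t + y)} \leq C \pi_t(y).
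\end{equation}
If in addition $y \leq t^{1/2}$, then
\begin{equation}
  \label{eqn:tail}
  \frac{1}{C}\left( 1 + \frac{y}{\ell_t} \right) e^{-\theta_t y} \leq \P(R_t \geq m_t + y) \leq C \left( 1 + \frac{y}{\ell_t} \right) e^{-\theta_t y}.
\end{equation}
\end{theorem}

The limit law involves constants attached to the rightmost position $M_k$ at time $k$ of a BBM on the line, namely
\begin{equation}
  \label{eqn:constants}
  \K(\theta) = \lim_{k \to \infty} \E\left[ e^{\theta M_k - (1 + \theta^2/2)k} \right], \quad
  \K_* = \lim_{k \to \infty} \sqrt{\frac{2}{\pi}} \int_0^\infty z e^{\sqrt{2}z}\, \P(M_k \geq \sqrt{2}k + z)\, dz.
\end{equation}
The first limit exists because the expectation is non-increasing in $k$, by the branching property. Up to normalisation, it is the large deviation constant of Chauvin and Rouault \cite{ChR88}, see \cite{BBCM22}. The second limit exists in $(0,\infty)$ and is Bramson's constant, see \cite{Bra83} and \cite[Section 3]{ABK13}. For $\tau \in (0,\infty)$, let $\xi > 0$ solve $\xi - \log(1+\xi) = 2\tau$, and set
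\[
  \kappa(\tau) = \frac{\xi}{\sqrt{4\pi}\log(1+\xi)}\, \K\left( \frac{\xi}{\sqrt{\tau(1+\xi)}} \right), \qquad \kappa(0) = \frac{\K(2)}{\sqrt{4\pi}}, \qquad \kappa(\infty) = \frac{\K_*}{\sqrt{2}}.
\]

\begin{theorem}
\label{thm:limit}
Let $t \to \infty$ and $d \to \infty$ with $t/d \to \tau \in [0,\infty]$. Then $\kappa(\tau) \in (0,\infty)$, and for all $y \in \R$,
\[
  \P\left( \theta_t (R_t - m_t) \leq y \right) \longrightarrow \frac{1}{1 + \kappa(\tau) e^{-y}}.
\]
\end{theorem}

Together with the results in fixed dimension, this gives every subsequential limit of $R_t - m_t$ as $t \to \infty$, for an arbitrary function $d = d(t)$. As $d$ may grow arbitrarily slowly, we also learn how the random shift in \eqref{eqn:klz} behaves.

\begin{corollary}
\label{cor:shift}
Let $z_d = \frac{\K_*}{2\sqrt{2}} (2e/d)^{d/2} d^{3/2} \log d$. As $d \to \infty$, $Z_d/z_d$ converges in law to a standard exponential variable.
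\end{corollary}

Throughout, $c$ and $C$ are positive \textit{absolute} constants, whose values vary between occurrences. The constants implied by $\asymp$ and $O(\cdot)$ are absolute as well, unless we say otherwise. We write $\wedge$ and $\vee$ for minimum and maximum, $x_+ = x \vee 0$ and $\log_+ x = (\log x)_+$.

\begin{remark}
\label{rem:regimes}
Up to $O(1)$, the correction $b_t$ equals
\[
  \begin{cases}
    \frac12 \log t & \text{if } 1 \leq t \leq d,\\
    2 \log t - \frac32 \log d - \log\log(2 + t/d) & \text{if } d \leq t \leq d^2,\\
    2 \log t - \frac32 \log d - \log\log(2 + d) & \text{if } t \geq d^2.
  \end{cases}
\]
Expanding $r_t$ gives $m_t = \sqrt{dt} + t - \frac14 \log t + O(1)$ for $1 \leq t \leq d^{1/3}$. For $t \geq d^2 \log^2(2+d)$, it gives
\[
  m_t = \sqrt{2}t + \frac{d-4}{2\sqrt{2}} \log t - \frac{d}{2\sqrt{2}} \log \frac{d}{2e} + \frac{3}{2\sqrt{2}} \log d + \frac{1}{\sqrt{2}} \log\log(2+d) + O(1).
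\]
When $d$ is fixed, $\ell_t$ is eventually constant and $\theta_t = \sqrt{2} + O_d(t^{-1}\log t)$, so Theorem \ref{thm:main} contains the theorem of \cite{Mal15}. It also shows that the factor $y$ in \eqref{eqn:mallein} only becomes visible once $y$ exceeds $\ell_t$, which is of order $d \log (2+d)$ for large $t$.
\end{remark}

The correction splits into two terms,
\[
  b_t = \log \frac{\Lambda(t)}{\sqrt{d}} + \log \frac{\Lambda(t)}{\ell_t}.
\]
The first one would be present for $e^t$ independent Brownian motions. The second one is the price for keeping the ancestral path behind the frontier of the process. At a time $s \gg d$, this frontier leads $\sqrt{2}s$ by about $g(s)/\sqrt{2} \approx \frac{d}{2\sqrt{2}}\log(s/d)$. Up to logarithmic factors, Brownian fluctuations need a time $d^2$ to become as large as this lead. The path therefore behaves as if it started at a distance of order $\ell_t$ from a straight barrier, which it avoids with probability of order $1 \wedge (\ell_t/t)$. In dimension one, a comparable passage from the independent correction to Bramson's was found by Bovier and Hartung \cite{BoH20} for BBM with variable speed. The regime $t = O(d)$ is the analogue of their weak correlation regime \cite{BoH15}.

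Section \ref{sec:lemmas} collects the preliminary estimates. The main one is a ballot theorem for $\norm{B}$ that is uniform in $d$. As in \cite{KLZ23} we work with the norm alone, since the covering of the sphere used in \cite{Mal15} loses constants that depend on $d$. Section \ref{sec:upperbound} proves the upper bound by a frontier argument, in the manner of \cite{Bra78,Mal15}. Section \ref{sec:lowerbound} derives the lower bound from the Feynman--Kac formula, the tool of \cite{Bra83}, and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:limit} and Corollary \ref{cor:shift} are proved in Section \ref{sec:limit}.

\section{Preliminary lemmas}
\label{sec:lemmas}

\subsection{The many-to-one lemma and the Feynman--Kac formula}

First moments are computed with the following classical identity, see \cite{HaR17}.

\begin{lemma}[Many-to-one lemma]
\label{lem:many-to-one}
If $t \geq 0$ and $F \geq 0$ is measurable, then
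\[
  \E\Big[\sum_{u \in \calN_t} F(X_s(u), s \leq t)\Big] = e^t \E\left[F(B_s, s \leq t)\right].
\]
\end{lemma}

The population size is geometric, so that for $L \geq 0$ and $q \in [0,1]$,
\begin{equation}
  \label{eqn:yule}
  \E\left[ (1-q)^{\#\calN_L} \right] = \frac{1-q}{1 - q + e^L q}.
\end{equation}

Let $U_r(s,x)$ be the probability that a BBM started from a point of norm $x$ has, at time $s$, an individual of norm at least $r$. This is a non-decreasing function of $x$. Indeed, the norms form a branching Bessel process, and two such processes on the same tree stay ordered if, along each line of descent, they move together once they have met. Translating the starting point along its ray shows that
\begin{equation}
  \label{eqn:lipschitz}
  U_r(s,x) \leq U_{r-\delta}(s,x') \quad \text{whenever } |x - x'| \leq \delta.
\end{equation}

By McKean's representation \cite{McK75}, $U_r(s,\norm{\cdot})$ solves $\partial_s U = \frac12 \Delta U + (1-U)U$. For a given $t$, we set
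\[
  Q_L(r) = e^L \E\left[ U_r(t-L, \norm{B_L}) \right], \qquad \text{so that} \quad Q_0(r) = \P(R_t \geq r).
\]
The Feynman--Kac formula states that for $0 \leq L \leq s \leq t$,
\begin{equation}
  \label{eqn:fk}
  Q_L(r) = e^s \E\left[ U_r(t-s,\norm{B_s}) \exp\left( -\int_L^s U_r(t-\sigma,\norm{B_\sigma})\, d\sigma \right) \right].
\end{equation}

\subsection{Geometry estimates}

Let $\nu = d/2$ and $I(\lambda) = \lambda - \nu \log(1 + \lambda/\nu) = \int_0^\lambda \frac{a}{\nu + a}\, da$. Then $\Lambda = I^{-1}$, $g = \nu \log(1 + \Lambda/\nu)$ and $g' = \nu/\Lambda$. Thus $\Lambda$ and $g$ are increasing, concave and null at $0$. In particular $\Lambda(x)/x$ and $g(x)/x$ are non-increasing, a fact we use freely.

\begin{lemma}
\label{lem:lambda}
For all $x > 0$,
\begin{gather}
  x \vee \sqrt{dx} \leq \Lambda(x) \leq x + \sqrt{dx}, \qquad c\sqrt{d(x \wedge d)} \leq g(x) \leq \sqrt{dx}, \label{eqn:size}\\
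  x g'(x) \leq \nu \wedge \frac{g(x)}{2}. \label{eqn:derivative}
\end{gather}
For all $t \geq 1$,
\begin{equation}
  \label{eqn:orders}
  \theta_t \in [\sqrt{2},2], \qquad \ell_t \geq c\sqrt{d(t \wedge d)}, \qquad r_t \asymp \Lambda(t) \asymp t + \ell_t, \qquad 0 \leq b_t \leq 2 \log t + C.
\end{equation}
\end{lemma}

\begin{proof}
The integral formula and the inequality $\log(1+a) \geq \frac{2a}{2+a}$ give $\frac{\lambda^2}{d + 2\lambda} \leq I(\lambda) \leq \frac{\lambda^2}{d+\lambda}$, that is
\[
  x(d + \Lambda(x)) \leq \Lambda(x)^2 \leq x(d + 2\Lambda(x)).
\]
This yields the range of $\theta_t$ and the lower bound on $\Lambda$. Integrating $g'(x) \leq \nu/\sqrt{dx}$ gives the upper bounds in \eqref{eqn:size}. The lower bound on $g$ follows from $g(x) \geq \nu \log(1 + 2\sqrt{x/d})$. Next, $xg'(x) = \nu x/\Lambda(x) \leq \nu \Lambda(x)/(d + \Lambda(x))$. This is at most $\nu$, and at most $g(x)/2$ by the same inequality for the logarithm. The rest of \eqref{eqn:orders} follows from \eqref{eqn:size} and $g(t \wedge d) \leq \ell_t \leq g(t)$.
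\end{proof}

We measure radii on the scale of their large deviation cost. The \textit{level} of the radius $r$ at time $s$ is
\[
  H_s(r) = I\left( \frac{r^2}{2s} - \nu \right) = \frac{r^2}{2s} - \nu - \nu \log \frac{r^2}{ds} \quad \text{if } r \geq \sqrt{ds}, \qquad H_s(r) = 0 \quad \text{otherwise}.
\]
The radius of level $x > 0$ is $\rho_s(x) = \sqrt{s(d + 2\Lambda(x))}$. The function $H_s$ is $C^1$ and convex. On $(\sqrt{ds},\infty)$ it satisfies $H_s'(r) = r/s - d/r$ and $1/s \leq H_s'' \leq 2/s$. Since $H_t(r_t) = t$ and $H_t'(r_t) = \theta_t$, Taylor's formula gives $r_t \leq \sqrt{dt} + \sqrt{2}t$ and
\begin{equation}
  \label{eqn:taylor}
  0 \leq H_t(m_t + y) - (t - b_t + \theta_t y) \leq \frac{(y - b_t/\theta_t)^2}{t}, \qquad y \in \R.
\end{equation}

Set $Y_s = H_s(\norm{B_s})$. As $\norm{B_s}^2/2s$ has the Gamma law of parameter $\nu$, the density of $Y_s$ on $(0,\infty)$ is
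\begin{equation}
  \label{eqn:density}
  p(x) = \frac{\nu^\nu e^{-\nu}}{\Gamma(\nu)}\, \frac{e^{-x}}{\Lambda(x)}.
\end{equation}
By Stirling's formula, the first factor is $\asymp \sqrt{d}$, and is equivalent to $\sqrt{d/4\pi}$ as $d \to \infty$. For $x \geq 1$ and $z \geq 0$ we deduce
\begin{equation}
  \label{eqn:densityBounds}
  \frac{e^{-z}}{1+z} \leq \frac{p(x+z)}{p(x)} \leq e^{-z}, \qquad \P(Y_s \geq x) \asymp p(x) \geq \frac{c e^{-x}}{x}.
\end{equation}

We shall also use Gaussian concentration: $\norm{x + B_s}$ deviates from its mean by $z$, in a given direction, with probability at most $e^{-z^2/2s}$. This mean is at most $(\norm{x}^2 + ds)^{1/2}$, and $\E\norm{B_s} \geq \sqrt{ds} - \sqrt{s}$.

\begin{lemma}
\label{lem:gaussian}
For $k \geq 1$ and $x \geq 1$, we have $\P(Y_k \geq x) \leq e^{-x}$ and
\begin{equation}
  \label{eqn:unitCrossing}
  \P\left( \exists s \in [k,k+1] : Y_s \geq x \right) \leq C x e^{-x}.
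\end{equation}
For $v_0 > 0$ and $x \geq 0$,
\begin{equation}
  \label{eqn:noise}
  \P\left( \sup_{v > 0} \frac{|\norm{B_v}^2 - dv|}{\sqrt{d}\, v (1 + |\log(v/v_0)|)} \geq x \right) \leq C e^{-cx}.
\end{equation}
\end{lemma}

\begin{proof}
The martingale $N_s = \frac12(\norm{B_s}^2 - ds)$ satisfies $\E[e^{a N_s/s}] = e^{-a\nu}(1-a)^{-\nu}$ for $a < 1$. Doob's inequality, optimised in $a$, gives $\P(\sup_{\sigma \leq s} N_\sigma \geq s\lambda) \leq e^{-I(\lambda)}$. The first claim follows. For \eqref{eqn:unitCrossing}, cut $[k,k+1]$ into $\lceil x \rceil$ equal intervals $[s_1,s_2]$, each of which has $s_1/s_2 \geq 1 - 1/x$. If $Y$ reaches $x$ on $[s_1,s_2]$, then $N$ reaches $s_1\Lambda(x)$ by time $s_2$. Since $I(\alpha\lambda) \geq \alpha^2 I(\lambda)$ for $\alpha \in [0,1]$, this has probability at most $e^{2-x}$.

Doob's inequality with $a = \pm 1/\sqrt{2d}$ gives $\P(\sup_{v \leq V} |N_v| \geq x\sqrt{d}\, V) \leq Ce^{-cx}$. A union bound over $V = v_0e^j$ bounds the left side of \eqref{eqn:noise} by $C\sum_{j \in \mathbb{Z}} e^{-cx(1 \vee |j|)}$, which is enough for $x \geq 1$.
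\end{proof}

\subsection{Ballot theorem for the Brownian motion}

Let $\beta$ be a Brownian motion on $\R$ and $a,z > 0$. The event $\{\beta_v < z + av \text{ for all } v \geq 0\}$ has probability $1 - e^{-2az}$. We write $\P^{a,z}$ for the law conditioned on it, and set
\[
  \Delta_{a,z}(v) = (zv)^{1/3} + (av^2)^{1/3}.
\]
The next lemma says that moving the line by a small multiple of $\Delta_{a,z}$ has little effect.

\begin{lemma}
\label{lem:ballot}
For each $\epsilon \in (0,1/2]$ there are $\eta > 0$ and $K < \infty$ such that for all $a,z,v_0,V > 0$,
\begin{align}
  \P^{a,z}\left( \beta_v \leq z + av - \eta\Delta_{a,z}(v),\ v \geq 0 \right) &\geq 1 - \epsilon, \label{eqn:repulsion}\\
  \P^{a,z}\left( \beta_v^2 \leq Kv(1 + |\log(v/v_0)|),\ v > 0 \right) &\geq 1 - \epsilon, \label{eqn:envelope}\\
  \P\left( \beta_v \leq z + av + \eta\Delta_{a,z}(v),\ v \leq V \right) &\leq \frac{2az\, e^{2az}}{1-\epsilon} \left( 1 + \frac{1}{a\sqrt{V}} \right)^2. \label{eqn:ballotUpper}
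\end{align}
The bound \eqref{eqn:envelope} also holds under $\P$.
\end{lemma}

\begin{proof}
Under $\P^{a,z}$, the process $Z_v = z + av - \beta_v$ is an $h$-transform. It solves $dZ_v = d\gamma_v + a\coth(aZ_v)\, dv$ for a Brownian motion $\gamma$. Let $Z^z$ and $Z^0$ be the three-dimensional Bessel processes driven by $\gamma$ and started from $z$ and $0$. As $a \vee \frac1x \leq a\coth(ax) \leq a + \frac1x$, the comparison theorem gives $Z \geq Z^z \geq Z^0$, and then
\[
  z + \gamma_v + av \leq Z_v \leq Z^z_v + av.
\]

By scaling, the laws of
\[
  \inf_{v > 0} \frac{Z^z_v}{(zv)^{1/3}} \qquad \text{and} \qquad \inf_{v > 0} \frac{Z^0_v \vee (\gamma_v + av)}{(av^2)^{1/3}}
\]
do not depend on $a$ or $z$. Both variables are almost surely positive. Indeed, $Z^0_v/v^{1/3} \to \infty$ as $v \to \infty$ by the Dvoretzky--Erd\H{o}s test \cite{DvE51}, hence $Z^0_v/v^{2/3} \to \infty$ as $v \to 0$ by time inversion, and $\gamma_v/v \to 0$ as $v \to \infty$. This proves \eqref{eqn:repulsion}.

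The comparison also shows that $|\beta_v| \leq |\gamma_v| \vee (Z^z_v - z)_+$. The process $(Z^z - z)_+$ is dominated in law by the norm of a Brownian motion in $\R^3$ started from $0$. So \eqref{eqn:envelope} follows, under both laws, from \eqref{eqn:noise} in dimensions $1$ and $3$.

Finally, let $P(\lambda) = \P(\beta_v \leq z + av + \lambda\Delta_{a,z}(v), v \leq V)$. Gaussian measures are log-concave \cite{Pre71}. Applying this on finer and finer grids of times gives $P(\eta)P(-\eta) \leq P(0)^2$. By \eqref{eqn:repulsion}, $P(-\eta) \geq (1-\epsilon)(1 - e^{-2az}) \geq (1-\epsilon)\,2az\,e^{-2az}$. With $\Phi$ the standard normal distribution function,
\[
  P(0) = \Phi\left( \frac{aV + z}{\sqrt{V}} \right) - e^{-2az}\Phi\left( \frac{aV - z}{\sqrt{V}} \right) \leq 2az + \frac{z}{\sqrt{V}},
\]
and \eqref{eqn:ballotUpper} follows.
\end{proof}

\subsection{Ballot theorem for the norm}

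A function $f$ on $[0,T]$ is \textit{admissible with intercept $y \geq 0$} if
\[
  f(s) = s + y + \varphi(s), \qquad \text{where } \varphi(0) = 0 \text{ and } |\varphi(s) - \varphi(s')| \leq 2|s-s'|^{1/3}.
\]
For such a function and an interval $S \subset [0,T]$, we set
\[
  G(z,S) = \P\left( Y_s \leq f(s), s \in S \ \middle|\ Y_T = f(T) - z \right).
\]
Parts (i) and (ii) below serve for Theorem \ref{thm:main}. Parts (iii) and (iv) are the sharp versions needed for Theorem \ref{thm:limit}.

\begin{lemma}
\label{lem:bridge}
There are absolute constants $h_0 \geq 1$ and $y_0$ such that the following holds for all $d \geq 1$, all $T \geq 2h_0$ and all admissible $f$ with intercept $y$.
\begin{enumerate}
  \item[(i)] If $d \leq 2T$, $y \leq 5T$ and $0 \leq z \leq T/4$, then $G(z,[h_0,T]) \leq C(1+z)(y + \ell_T)/T$.
  \item[(ii)] If $y \geq y_0$ and $-1 \leq z \leq 0$, then $G(z,[h_0,T-h_0]) \geq c\,\pi_T(y)$.
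  \item[(iii)] Let $\epsilon > 0$ and $\tau < \infty$, and let $h$ be large enough in terms of $\epsilon$ and $\tau$. If $2h \leq T \leq \tau d$ and $|z| \leq h^{1/3}$, then $G(z,[h,T-h]) \geq 1 - \epsilon$.
  \item[(iv)] Let $\epsilon > 0$, and let $h$ be large enough in terms of $\epsilon$. Consider a sequence of data $(d,T,f,z)$ such that $d \to \infty$, $T/d \to \infty$, $y$ is fixed, and $z \geq h$ stays bounded. Then eventually
  \[
    (1-\epsilon)\frac{z\ell_T}{T} \leq G(z,[h,T]) \leq (1+\epsilon)\frac{z\ell_T}{T}.
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
In parts (i) and (ii) we write $h$ for $h_0$. In all cases we may assume that $h$ exceeds a large absolute constant, that $T \geq 2h$ and that $|z| \leq T/4$. The time $s$ ranges over the interval named in the statement, so $f(s) \geq 4s/5$. In (iii) and (iv) it is enough to obtain an error $C\epsilon$, for $\epsilon \leq 1/10$.

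\medskip\noindent\textit{Step 1: time inversion.}
Let $x = f(T) - z \in [T/2, 2T + y]$ and $r = \rho_T(x)$. By \eqref{eqn:size},
\begin{equation}
  \label{eqn:radius}
  T^2 \vee dT \leq r^2 \leq CT(d + T + y).
\end{equation}
By rotation invariance we may condition on $B_T = re_1$, where $e_1$ is the first basis vector. The resulting bridge can be written
\[
  B_s = \frac{s}{T}(re_1 + W_v), \qquad v = \frac{T(T-s)}{s},
\]
where $W = (\beta, W^\perp)$ is a Brownian motion in $\R \times \R^{d-1}$. From now on $v$ and $s$ are linked by this relation. Note that $T + v = T^2/s$ and $v \geq T-s$. Put $N_v = \frac12(\norm{W_v}^2 - dv)$. Expanding the square gives
\[
  (T+v)\left(\frac{\norm{B_s}^2}{2s} - \nu\right) = T\Lambda(x) + r\beta_v + N_v.
\]
Hence $Y_s \leq f(s)$ if and only if $r\beta_v + N_v \leq D(s)$, where
\begin{align*}
  D(s) &= (T+v)\Lambda(f(s)) - T\Lambda(x)\\
  &= T\big(z + \varphi(s) - \varphi(T)\big) + v\big(y + \varphi(s) + g(f(s))\big) - T\big(g(x) - g(f(s))\big).
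\end{align*}

\medskip\noindent\textit{Step 2: bounds on $D$ and $N$.}
Suppose $z \geq 0$. As $f(s) - x \leq z+2$, concavity and \eqref{eqn:derivative} give $T(g(f(s)) - g(x)) \leq d(z+2)$. Moreover $g(f(s)) \leq g(2s) + g(y) \leq g(s) + d + y$ by Lemma \ref{lem:lambda}. Therefore
\begin{equation}
  \label{eqn:Dupper}
  D(s) \leq (T+d)z + 2d + 2Tv^{1/3} + v\left( 2y + d + g(s) + 2s^{1/3} \right).
\end{equation}

In cases (ii), (iii) and (iv), either $z \geq h$, or $T - s \geq h$ and $|z| \leq h^{1/3}$. Either way $x - f(s) \leq \frac65(T-s)$. Since $T(T-s) = vs \leq \frac54 vf(s)$, concavity and \eqref{eqn:derivative} give
\[
  T\big(g(x) - g(f(s))\big) \leq \tfrac32 v f(s) g'(f(s)) \leq v\left( \tfrac32\nu \wedge \tfrac34 g(f(s)) \right).
\]
We also have $g(f(s)) \geq \frac45 g(s) \vee (g(s) - \nu/2)$. In these cases, therefore,
\begin{equation}
  \label{eqn:Dlower}
  D(s) \geq Tz - 2Tv^{1/3} + v\left( y + \max\{g(s)/5,\ g(s) - d\} - 2s^{1/3} \right).
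\end{equation}

Let $\Xi$ be the supremum in \eqref{eqn:noise} for the process $W^\perp$ and $v_0 = T^2$, with $\Xi = 0$ if $d = 1$. It is independent of $\beta$ and has uniform exponential tails. We have $v \leq T^2$ and
\[
  v(1 + \log(T^2/v)) \leq C(1+v)\log(1+s).
\]
To see this, use $T^2/v \leq 2s$ if $s \leq T/2$, and use $T \leq 2s$ and $v\log(1/v) \leq 1$ otherwise. We also have $\sqrt{d} \leq Cs^{-1/6}(g(s) + s^{1/3})$. This follows from $g(s) \geq c\sqrt{ds}$ if $s \leq d$, and from $g(s) \geq cd$ and the inequality of arithmetic and geometric means if $s \geq d$. Finally $g(s) + s^{1/3} \leq 2r$ by \eqref{eqn:radius}. Altogether,
\[
  \sqrt{d}\, v(1 + \log(T^2/v)) \leq Ch^{-1/7}\mathcal{E}(s), \qquad \text{where } \mathcal{E}(s) = r + v(g(s) + s^{1/3}).
\]
As $2N_v = \beta_v^2 - v + (\Vert W^\perp_v\Vert^2 - (d-1)v)$, we obtain
\begin{align}
  N_v &\geq -C(1 + \Xi)h^{-1/7}\mathcal{E}(s), \label{eqn:Nlower}\\
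  N_v &\leq C(K + \Xi)h^{-1/7}\mathcal{E}(s) \qquad \text{if } \beta_v^2 \leq Kv(1 + \log(T^2/v)). \label{eqn:Nupper}
\end{align}

\medskip\noindent\textit{Step 3: the effective slope.}
Set
\[
  J = y + \ell_T, \qquad a_0 = J/r, \qquad w = a_0^2v.
\]
Observe that $a_0v\,w^{-1/3} = (a_0v^2)^{1/3}$. Since $s \leq T^2/v \leq J^2/w$,
\begin{equation}
  \label{eqn:K1}
  s^{1/3} \leq J^{2/3}w^{-1/3}.
\end{equation}
We claim that
\begin{equation}
  \label{eqn:K2}
  y + g(s) \geq cJ(1+w)^{-1/3}.
\end{equation}
If $s \geq T/2$ or $y \geq \ell_T$, the left side is at least $J/2$. Otherwise $J \leq 2\ell_T$, $r^2 \leq CT(d+T)$ and $v \geq T^2/2s$, so that
\[
  w \geq \frac{c\,\ell_T^2}{s(1 + d/T)}.
\]
Suppose $s \leq d$. From $\ell_T \leq \sqrt{d(T \wedge d^2)}$ we get $\ell_T(1 + d/T) \leq 2d^{3/2} \leq Cg(s)^3/s$, hence $\ell_T^3 \leq Cwg(s)^3$. Suppose instead $s \geq d$. Then $w \geq cd^2/s$, and \eqref{eqn:derivative} gives $\ell_T \leq g(s) + \nu\log_+(d^2/s) \leq Cg(s)(1+w)^{1/3}$. This proves \eqref{eqn:K2}.

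In cases (i) and (iv) we have $r \asymp T$ and $J \geq cd$. As $1/s = 1/T + v/T^2$, we get $s \asymp T \wedge (J^2/w)$. Comparing $s$ with $T \wedge d^2$ through \eqref{eqn:derivative} gives, in these two cases,
\begin{equation}
  \label{eqn:K3}
  -Cd\,(1 + \log_+ w) \leq g(s) - \ell_T \leq Cd\left( 1 + \log_+\frac{J}{d} + \log_+\frac1w \right).
\end{equation}
The quantity $\delta = \frac{y}{J} + \frac{d}{J}(1 + \log_+\frac{J}{d}) + J^{-1/3}$ is then at most $C$. In case (iv), the bounds $\nu\log(1 + (T \wedge d^2)/\nu) \leq \ell_T \leq \sqrt{dT}$ show that
\begin{equation}
  \label{eqn:caseiv}
  J \sim \ell_T, \qquad J/d \to \infty, \qquad \delta \to 0, \qquad r \sim \sqrt{2}T, \qquad a_0 \to 0.
\end{equation}

\medskip\noindent\textit{Step 4: the upper bounds.}
We are in case (i) or (iv). By \eqref{eqn:K1} and \eqref{eqn:K3},
\[
  2y + d + g(s) + 2s^{1/3} \leq J + C\delta J(1 + w^{-1/3}).
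\]
Let $V = T(T-h)/h$, so that $a_0\sqrt{V} \geq cJ/\sqrt{h}$. By \eqref{eqn:Dupper} and \eqref{eqn:Nlower}, the event $\{Y \leq f \text{ on } [h,T]\}$ implies
\begin{equation}
  \label{eqn:necessary}
  \beta_v \leq \frac{T+d}{r}z + 4 + \Theta + 2v^{1/3} + (1+\Theta)a_0v + \Theta(a_0v^2)^{1/3} \quad \text{for all } v \leq V,
\end{equation}
where $\Theta = C(\delta + (1+\Xi)h^{-1/7})$ is independent of $\beta$.

Condition on $\Theta$, and apply \eqref{eqn:ballotUpper} with $\epsilon = 1/2$, slope $a = C(1+\Theta)^3a_0$ and initial height $z' = C(1+\Theta)(1+z)$. The conditional probability of \eqref{eqn:necessary} is at most
\begin{equation}
  \label{eqn:crude}
  C(1+\Theta)^4(1+z)\,a_0\,\big(1 + \sqrt{h}/J\big)^2,
\end{equation}
this bound being trivial when $az' > 1$. Since $a_0 \leq J/T$, taking expectations proves (i), for any large absolute value of $h_0$.

In case (iv), let $\eta$ be given by Lemma \ref{lem:ballot}. On $\{\Theta \leq \epsilon \wedge \eta\}$, apply \eqref{eqn:ballotUpper} with slope $a = (1+\epsilon)a_0$ and height $z' = (T+d)z/r + 5$. This is allowed once $h$ is so large that $\eta (z')^{1/3} \geq 2$. By \eqref{eqn:caseiv}, the resulting bound is equivalent to $\frac{1+\epsilon}{1-\epsilon}(z + 5\sqrt{2})\ell_T/T$. On the complement we use \eqref{eqn:crude}, noting that $\E[(1+\Theta)^4; \Theta > \epsilon \wedge \eta] \leq \epsilon$ when $h$ is large and $\delta$ is small. This gives the upper bound in (iv).

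\medskip\noindent\textit{Step 5: the lower bounds.}
Let $\eta$ and $K$ be given by Lemma \ref{lem:ballot}, with $K$ enlarged so that $\P(\Xi > K) \leq \epsilon$. Let $\Omega$ be the event that $\Xi \leq K$ and that the event in \eqref{eqn:envelope} occurs for both $v_0 = T^2$ and $v_0 = a_0^{-2}$. It has probability at least $1 - 3\epsilon$ under $\P$ and under every $\P^{a,z'}$, where only $\beta$ is conditioned.

If $h$ is large in terms of $\epsilon$, then \eqref{eqn:Nupper} gives $N_v \leq \epsilon\,\mathcal{E}(s)$ on $\Omega$. By \eqref{eqn:Dlower} and \eqref{eqn:K1}, on $\Omega$ the inequality $Y_s \leq f(s)$ follows from
\begin{equation}
  \label{eqn:sufficient}
  \beta_v \leq \frac{T}{r}z - 1 - 2v^{1/3} + \frac{j(s)}{r}v - 3J^{-1/3}(a_0v^2)^{1/3},
\end{equation}
where $j(s) = y + \max\{g(s)/10,\ (1-\epsilon)g(s) - d\}$. By \eqref{eqn:K2}, there is an absolute $c_1 > 0$ such that
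\begin{equation}
  \label{eqn:slope}
  j(s)/r \geq c_1(1+w)^{-1/3}a_0.
\end{equation}

Suppose $w \geq 1$ and $v \geq 1$. Then $j(s)v/r \geq \frac{c_1}{2}(a_0v^2)^{1/3}$. On the other hand, on $\Omega$,
\[
  \beta_v + 1 + 2v^{1/3} - \frac{T}{r}z \leq \sqrt{Kv(1 + \log w)} + 4v^{1/3} \leq \frac{\sqrt{K(1 + \log w)} + 4}{w^{1/6}}\,(a_0v^2)^{1/3}.
\]
So there is $w_0 \geq 1$, depending only on $\epsilon$, such that
\begin{equation}
  \label{eqn:far}
  \text{if } 3J^{-1/3} \leq c_1/4, \text{ then \eqref{eqn:sufficient} holds on } \Omega \text{ whenever } w \geq w_0 \text{ and } v \geq 1.
\end{equation}
We also note that $r \leq C(T+J)$, by \eqref{eqn:radius} and Lemma \ref{lem:lambda}. Hence $a_0 \geq c\,\pi_T(y)$.

In case (iii), \eqref{eqn:orders} gives $J \geq cT/(1+\tau)$, and so $a_0 \geq c/(1+\tau)$. Moreover $v \geq h$. For large $h$, \eqref{eqn:far} therefore covers every $s \in [h,T-h]$, and $G \geq \P(\Omega) \geq 1 - 3\epsilon$.

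In case (ii), take $\epsilon = 1/10$, $a = c_1(1+w_0)^{-1/3}a_0$ and $z' = (5/\eta)^3$, and choose $h_0 \geq (z')^3$. For $v \geq h_0$, the event in \eqref{eqn:repulsion} for the pair $(a,z')$ gives
\[
  \beta_v \leq av - 4v^{1/3} - \eta(av^2)^{1/3}.
\]
Since $J \geq y_0$, this and \eqref{eqn:slope} imply \eqref{eqn:sufficient} for $w \leq w_0$, provided $y_0$ is large. The range $w \geq w_0$ is covered by \eqref{eqn:far}. Thus $G \geq (1 - 4\epsilon)(1 - e^{-2az'}) \geq c\,\pi_T(y)$.

In case (iv), \eqref{eqn:K3} and \eqref{eqn:caseiv} show that eventually $j(s) \geq (1-2\epsilon)J$ whenever $w \leq w_0$. Take $a = (1-2\epsilon)a_0$ and $z' = Tz/r - 1$, with $h$ so large that $\eta (z')^{1/3} \geq 2$. As $J \to \infty$, the event in \eqref{eqn:repulsion} eventually implies \eqref{eqn:sufficient} for $w \leq w_0$. As $a_0 \to 0$, eventually $w \geq w_0$ forces $v \geq 1$, so \eqref{eqn:far} covers the remaining times. Thus
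\[
  G \geq (1-4\epsilon)(1 - e^{-2az'}) \sim (1-4\epsilon)(1-2\epsilon)(z - \sqrt{2})\,\ell_T/T,
\]
which gives the lower bound in (iv).
\end{proof}

\section{The upper bound of Theorem \ref{thm:main}}
\label{sec:upperbound}

From now on, $t_0$ is a sufficiently large absolute constant. For $t \geq t_0$ and $y \geq 0$, we shall compare $\P(R_t \geq \rho_t(t - b_t + y))$ with
\[
  \Psi_t(y) = \pi_t(y)\, e^t p(t - b_t + y).
\]
If $y \leq t$, then \eqref{eqn:orders} and \eqref{eqn:density} give $\pi_t(y) \asymp (\ell_t + y)/\Lambda(t)$ and $e^tp(t - b_t + y) \asymp e^{-y}\Lambda(t)/\ell_t$. Therefore
\begin{equation}
  \label{eqn:psi}
  \Psi_t(y) \asymp (1 + y/\ell_t)e^{-y}, \qquad 0 \leq y \leq t.
\end{equation}

Write $\hat{s} = s \wedge (t-s)$. Given $y' \geq 0$ and $x \in \R$ with $|x - y'| \leq t^{1/3}/2$, consider the two curves
\begin{equation}
  \label{eqn:curves}
  f^\pm(s) = s + y' + \frac{s}{t}(x - y') \pm \hat{s}^{1/3}, \qquad s \in [0,t].
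\end{equation}
They end at $t + x$, and they are admissible with intercept $y'$ on every interval $[0,T] \subset [0,t]$. Moreover,
\begin{equation}
  \label{eqn:bend}
  \begin{aligned}
    \pm\left(f^\pm(s) - s - y'\right) &\geq \hat{s}^{1/3}/2 && \text{if } s \leq t/2,\\
    \pm\left(f^\pm(s) - s - x\right) &\geq \hat{s}^{1/3}/2 && \text{if } s \geq t/2.
  \end{aligned}
\end{equation}
For $y \in [0,t]$, the frontier $\overline{f}^{t,y}$ is the curve $f^+$ with $y' = y + \log(1+y)$ and $x = y - b_t$. The condition on $|x - y'|$ holds by \eqref{eqn:orders}.

\begin{lemma}
\label{lem:frontier}
For $t \geq t_0 \vee d$ and $y \in [0,t]$,
\[
  \P\left( \exists s \in [1,t], \exists u \in \calN_s : H_s(\norm{X_s(u)}) \geq \overline{f}^{t,y}(s) \right) \leq C(1 + y/\ell_t)e^{-y}.
\]
\end{lemma}

\begin{proof}
Write $f = \overline{f}^{t,y}$ and $\sigma = \inf\{s \geq 1 : Y_s \geq f(s)\}$. By Lemma \ref{lem:many-to-one}, the probability that some line of descent first meets the frontier during $[s_1,s_2]$ is at most $e^{s_2}\P(\sigma \in [s_1,s_2])$.

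We begin with the times $s \leq t/2$. If $s \in [k,k+1]$, then $f(s) \geq k + y' + k^{1/3}/2$ by \eqref{eqn:bend}. By \eqref{eqn:unitCrossing}, these times contribute at most
\[
  C\sum_{k \geq 1}(k + y')\,e^{-y' - k^{1/3}/2} \leq C(1+y')e^{-y'} \leq Ce^{-y}.
\]

The remaining times are covered by the intervals $[T-1,T]$, where $T \in [t/2,t]$ and $t - T$ is an integer. On $\{\sigma \in [T-1,T]\}$ we have $Y_\sigma = f(\sigma) \asymp t$, hence $\norm{B_\sigma} \asymp t$ because $d \leq t$. With $W_s = B_{\sigma+s} - B_\sigma$,
\[
  \norm{B_{\sigma+s}}^2 - \norm{B_\sigma}^2 = 2B_\sigma \cdot W_s + \norm{W_s}^2.
\]
By the strong Markov property and Doob's inequality, with conditional probability at least $1/2$ this is $O(t+d)$ for all $s \leq 1$. Then $\norm{B}$ moves by $O(1)$ during $[\sigma,T]$. The partial derivatives of $H_s(r)$ in $r$ and $s$ are bounded by $r/s$ and $r^2/s^2$. So on this event $|Y_s - f(s)| \leq A$ on $[\sigma,T]$, for an absolute constant $A$. Lemma \ref{lem:bridge}(i), applied to $f + A$, now gives
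\begin{align*}
  \P(\sigma \in [T-1,T]) &\leq 2\,\P\left( Y_s \leq f(s) + A, s \in [1,T];\ Y_T \geq f(T) - A \right)\\
  &\leq Cp(f(T))\frac{y + \ell_t}{t}.
\end{align*}
As $\Lambda(t) \asymp t$ here, \eqref{eqn:density} and \eqref{eqn:bend} give $e^Tp(f(T)) \leq C(t/\ell_t)\,e^{-y - (t-T)^{1/3}/2}$. Summing over $T$ finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:tailUpperbound}
For $d \geq 1$, $t \geq t_0$ and $y \geq 0$, we have $\P(R_t \geq \rho_t(t - b_t + y)) \leq C\Psi_t(y)$.
\end{lemma}

\begin{proof}
If $t \leq d$ or $y \geq t$, then $\pi_t(y) \geq c$, and the bound follows from Lemma \ref{lem:many-to-one} and \eqref{eqn:densityBounds}. Otherwise it follows from Lemma \ref{lem:frontier} and \eqref{eqn:psi}, since $\overline{f}^{t,y}(t) = t - b_t + y$.
\end{proof}

\section{A lower bound on the maximal displacement}
\label{sec:lowerbound}

A second moment computation would require ballot estimates from every starting point. The monotonicity of $U_r$ lets us work only with first moments from the origin. The inequality \eqref{eqn:capacity} below has the same shape as the capacity bound of Lyons \cite{Lyo92} for percolation on spherically symmetric trees.

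\begin{lemma}
\label{lem:capacity}
Let $F : (0,t] \to (0,\infty)$ be continuous, and let $h, r > 0$. Set
\[
  n(s) = e^s\,\P\left( \norm{B_s} \geq F(s);\ \norm{B_\sigma} \leq F(\sigma), \sigma \in [h,s-h] \right), \qquad \omega(s) = U_r(t-s,F(s)).
\]
Then for $0 \leq L \leq T \leq t$,
\begin{equation}
  \label{eqn:killing}
  1 - \exp\left( -\int_L^T \omega(s)\, ds \right) \leq e^{2h}Q_L(r)\int_L^T \frac{ds}{n(s)}.
\end{equation}
Moreover,
\begin{equation}
  \label{eqn:capacity}
  \P(R_t \geq F(t)) \geq e^{-2h}\left( \frac{1}{n(t)} + \int_0^t \frac{ds}{n(s)} \right)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Restrict the expectation in \eqref{eqn:fk} to the event defining $n(s)$. On this event $U_r(t-s,\norm{B_s}) \geq \omega(s)$, and $U_r(t-\sigma,\norm{B_\sigma}) \leq \omega(\sigma)$ for $\sigma \in [h,s-h]$. At the other times we use $U_r \leq 1$. This gives
\begin{equation}
  \label{eqn:pointwise}
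  \omega(s)\exp\left( -\int_L^s \omega(\sigma)\, d\sigma \right) \leq \frac{e^{2h}Q_L(r)}{n(s)}.
\end{equation}
Integrating over $s \in [L,T]$ yields \eqref{eqn:killing}. Now take $r = F(t)$, $L = 0$ and $T = t$, so that $\omega(t) = 1$. Adding \eqref{eqn:pointwise} at $s = t$ to \eqref{eqn:killing} yields \eqref{eqn:capacity}.
\end{proof}

Let $y_1$ be a large absolute constant, and assume $t_0 \geq y_1$. For $t \geq t_0$ and $y \geq y_1$, let $\underline{f}^{t,y}$ be the curve $f^-$ of \eqref{eqn:curves} with
\[
  x = y - b_t, \qquad y' = \begin{cases} y - 2\log(1+y) & \text{if } y \leq t,\\ x & \text{if } y > t. \end{cases}
\]
In both cases $y' \geq y/2 \geq y_0 \vee 3$. In particular $\underline{f}^{t,y} \geq 1$ on $[0,t]$.

\begin{lemma}
\label{lem:firstmoment}
Let $t \geq t_0$ and $y \geq y_1$. Take $h = h_0$ and $F(s) = \rho_s(\underline{f}^{t,y}(s))$ in Lemma \ref{lem:capacity}. Then for all $s \in (0,t]$,
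\[
  n(s) \geq c\,\Psi_t(y)\exp\left(\hat{s}^{1/3}/4\right).
\]
\end{lemma}

\begin{proof}
Write $f = \underline{f}^{t,y}$. We first note that
\[
  n(s) \geq c\,\pi_s(y')\,e^sp(f(s)).
\]
For $s < 2h_0$ there is no constraint on the path, and this follows from \eqref{eqn:densityBounds}. For $s \geq 2h_0$, restrict to $Y_s \in [f(s), f(s)+1]$ and use Lemma \ref{lem:bridge}(ii) and \eqref{eqn:densityBounds}.

If $s \geq t/2$ or $y > t$, then $\pi_s(y') \geq \pi_t(y)/2$, and $f(s) \leq s + x - \hat{s}^{1/3}/2$ by \eqref{eqn:bend}. As $\Lambda$ is increasing, $e^sp(f(s)) \geq e^{\hat{s}^{1/3}/2}e^tp(t+x)$, and the claim follows.

If $s \leq t/2$ and $y \leq t$, then $\pi_s(y') \geq 1/(1+s)$ and $f(s) \leq (1+s)(1+y)$. By \eqref{eqn:densityBounds} and \eqref{eqn:bend},
\[
  n(s) \geq c\,\frac{e^{-y' + s^{1/3}/2}}{(1+s)^2(1+y)} \geq c(1+y)e^{-y}e^{s^{1/3}/4}.
\]
We conclude with \eqref{eqn:psi}, since $\ell_t \geq c$.
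\end{proof}

\begin{lemma}
\label{lem:lowerbound}
For $d \geq 1$, $t \geq t_0$ and $y \geq 0$, we have $\P(R_t \geq \rho_t(t - b_t + y)) \geq c\,\Psi_t(y)$.
\end{lemma}

\begin{proof}
For $y \geq y_1$, insert Lemma \ref{lem:firstmoment} into \eqref{eqn:capacity}. The case $y < y_1$ follows by monotonicity and \eqref{eqn:psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{The right tail.} Suppose first that $t < t_0$. Then $\pi_t(y) \asymp 1$, and for every $r$,
\[
  \P(\norm{B_t} \geq r) \leq \P(R_t \geq r) \leq e^{t}\,\P(\norm{B_t} \geq r).
\]
This gives \eqref{eqn:wholeTail}. For $y \leq t^{1/2}$, the level $H_t(m_t + y)$ is bounded by \eqref{eqn:taylor}, so \eqref{eqn:tail} follows from \eqref{eqn:densityBounds}.

For $t \geq t_0$, write $m_t + y = \rho_t(t - b_t + \bar{y})$. By \eqref{eqn:taylor}, we always have $\bar{y} \geq y$. We also have $\bar{y} \leq C(1+y)$ if $y \leq t$, and $\bar{y} = \theta_ty + O(1)$ if $y \leq t^{1/2}$. In particular $\pi_t(\bar{y}) \asymp \pi_t(y)$ for all $y \geq 0$. Lemmas \ref{lem:tailUpperbound} and \ref{lem:lowerbound} give $\P(R_t \geq m_t + y) \asymp \Psi_t(\bar{y})$. Now \eqref{eqn:wholeTail} follows from \eqref{eqn:densityBounds}, and \eqref{eqn:tail} from \eqref{eqn:psi}.

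For $y \leq t^{1/2}$, \eqref{eqn:tail} shows that $\P(R_t \geq m_t + y) \leq Ce^{-y}$. For $y \geq t^{1/2}$, Lemmas \ref{lem:many-to-one} and \ref{lem:gaussian} and \eqref{eqn:taylor} bound this probability by $e^{b_t - \theta_ty} \leq Cy^4e^{-\sqrt{2}y}$. This proves one half of \eqref{eqn:tight}.

\medskip\noindent\textit{The left tail.} It remains to find an absolute constant $A$ such that
\begin{equation}
  \label{eqn:left}
  \P(R_t < m_t - AL) \leq Ce^{-L} \quad \text{for all } L \geq 1.
\end{equation}
If $t \leq 2t_0L$, this follows from Gaussian concentration along a single line of descent, because $m_t \leq r_t \leq \E\norm{B_t} + 3t$.

Assume now $t > 2t_0L$. We cut the tree at time $L$, as in \cite{Mal15}. The triangle inequality would lose $\sqrt{dL}$, so we add squared norms instead. Let $x = H_t(m_t)$ and $x' = H_{t-L}(m_{t-L})$. By concavity of $\Lambda$ and $g$, we have $|b_t - b_{t-L}| \leq C$. Hence \eqref{eqn:taylor} gives $x \asymp x' \asymp t$ and $|x - x'| \leq CL$. Using $\Lambda'(x') \leq \Lambda(x')/x'$ and $m_t \asymp \Lambda(t)$, we find
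\[
  m_t^2 - dL - m_{t-L}^2 = 2L\Lambda(x') + 2t\big(\Lambda(x) - \Lambda(x')\big) \leq CLm_t.
\]
Therefore $(dL + m_{t-L}^2)^{1/2} \geq m_t - CL$.

Let $u \in \calN_L$. By \eqref{eqn:tail} and symmetry, with conditional probability at least some absolute $c_2 > 0$, it has a descendant $u' \in \calN_t$ whose displacement $X_t(u') - X_L(u)$ has norm at least $m_{t-L}$ and non-negative scalar product with $X_L(u)$. In that case
\[
  \norm{X_t(u')} \geq \left( \norm{X_L(u)}^2 + m_{t-L}^2 \right)^{1/2} \geq m_t - CL - \left( \sqrt{dL} - \norm{X_L(u)} \right)_+.
\]
By Lemma \ref{lem:many-to-one} and Gaussian concentration, the last term exceeds $3L$ for some $u \in \calN_L$ with probability at most $e^Le^{-2L}$. By \eqref{eqn:yule}, the probability that no $u$ has such a descendant is at most $e^{-L}/c_2$. This proves \eqref{eqn:left}.
\end{proof}

\section{The limit law in large dimension}
\label{sec:limit}

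In this section, unmarked limits are taken along a sequence with $t \to \infty$, $d \to \infty$ and $t/d \to \tau$. The number $\xi_t = \Lambda(t)/\nu$ solves $\xi_t - \log(1+\xi_t) = 2t/d$, and $\theta_t^2 = \frac{d}{t}\frac{\xi_t^2}{1+\xi_t}$. Hence $\theta_t$ has a limit $\theta$, equal to $2$, $\xi/\sqrt{\tau(1+\xi)}$ or $\sqrt{2}$ according as $\tau = 0$, $0 < \tau < \infty$ or $\tau = \infty$.

Fix $y \in \R$, and put $r = m_t + y$ and $x = H_t(r)$. By \eqref{eqn:taylor} and \eqref{eqn:density},
\begin{equation}
  \label{eqn:mu}
  x = t - b_t + \theta y + o(1), \qquad \mu := e^tp(x) \sim \frac{\Lambda(t)}{\sqrt{4\pi}\,\ell_t}\,e^{-\theta y}.
\end{equation}
As in \cite{Bra83,KLZ23}, we treat separately a bounded stretch of time at each end of $[0,t]$. On the final stretch the process is nearly one-dimensional. For fixed $k \geq 1$, set
\[
  T = t - k, \qquad S_k = \theta M_k - (1 + \theta^2/2)k, \qquad \phi(z) = U_r\big(k,\rho_T(x - k - z)\big).
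\]

\begin{lemma}
\label{lem:end}
For each $z \in \R$, we have $\phi(z) \to \P(S_k \geq z)$. Moreover, eventually $\phi(z) \leq e^{k - z^2/(18k)}$ for all $z \in [0,t/5]$.
\end{lemma}

\begin{proof}
Let $\rho = \rho_T(x-k-z)$. Then
\begin{equation}
  \label{eqn:gap}
  \frac{r^2 - \rho^2 - dk}{2r} = \frac{k\Lambda(x)}{r} + \frac{T\big(\Lambda(x) - \Lambda(x-k-z)\big)}{r}.
\end{equation}
We have $\Lambda(t)/r_t = \theta_t/2$ and $t\Lambda'(t)/r_t = 1/\theta_t$. If $x' \sim t$, then $\Lambda(x') \sim \Lambda(t)$ by concavity, and $\Lambda'(x') \sim \Lambda'(t)$ since $\Lambda' = 1 + \nu/\Lambda$. For fixed $z$ it follows that $\rho \sim r \sim r_t$, and that \eqref{eqn:gap} converges to $k\theta/2 + (k+z)/\theta$.

An individual $u \in \calN_k$ satisfies $\norm{\rho e_1 + X_k(u)} \geq r$ if and only if
\[
  \frac{\rho}{r}X_k(u) \cdot e_1 + \frac{\norm{X_k(u)}^2 - dk}{2r} \geq \frac{r^2 - \rho^2 - dk}{2r}.
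\]
The second term has second moment $dk^2/2r^2$ along each line of descent, and $r_t^2 \geq dt$. By Lemma \ref{lem:many-to-one}, it tends to $0$ in probability, uniformly in $u$. As $M_k$ has no atom, the first claim follows.

For $z \in [0,t/5]$, concavity shows that \eqref{eqn:gap} is at least $T\Lambda'(x)z/r$, which is eventually at least $z/3$. Thus $r - (\rho^2 + dk)^{1/2} \geq z/3$. The second claim follows from Lemma \ref{lem:many-to-one} and Gaussian concentration.
\end{proof}

\begin{lemma}
\label{lem:sharp}
For every $y \in \R$, we have $\displaystyle\lim_{L \to \infty}\limsup\left| Q_L(m_t + y) - \kappa(\tau)e^{-\theta y} \right| = 0$.
\end{lemma}

\begin{proof}
For an event $A$ determined by $(B_s, s \leq T)$, let $\Sigma(A) = e^T\E[U_r(k,\norm{B_T}); A]$. We write $\Sigma$ when $A$ is the sure event. By Lemma \ref{lem:end} and monotonicity, the values $Y_T \leq x - k - t/5$ contribute at most $e^{t - t^2/(450k)}$. By \eqref{eqn:density}, therefore,
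\begin{equation}
  \label{eqn:sigma}
  \Sigma(A) = \mu\int_{-\infty}^{t/5}\frac{\Lambda(x)}{\Lambda(x-k-z)}\,e^z\phi(z)\,\P(A \mid Y_T = x-k-z)\, dz + o(1).
\end{equation}
The fraction in the integral tends to $1$ for fixed $z$, and is eventually at most $2$ on the whole range.

Let $\underline{A} = \{Y_s \leq \underline{f}^{t,y_1}(s), s \in [L,T]\}$. By \eqref{eqn:fk}, \eqref{eqn:killing} and Lemma \ref{lem:firstmoment},
\[
  Q_L(r) \geq \Sigma(\underline{A})\,e^{-\int_L^T\omega(s)ds} \geq \Sigma(\underline{A})\big(1 - \alpha_{L \wedge k}\,Q_L(r)\big), \qquad \alpha_h = C\int_h^\infty e^{-s^{1/3}/4}\, ds.
\]
Equivalently,
\begin{equation}
  \label{eqn:sharpLower}
  \frac{1}{Q_L(r)} \leq \frac{1}{\Sigma(\underline{A})} + \alpha_{L \wedge k},
\end{equation}
and $\alpha_h \to 0$ as $h \to \infty$.

\medskip\noindent\textit{The case $\tau < \infty$.}
Eventually $\ell_t = g(t)$, so that $\Lambda(t)/\ell_t = \xi_t/\log(1+\xi_t)$. By \eqref{eqn:mu}, $\mu$ has a finite limit $\mu_\infty$, and $\mu_\infty\K(\theta) = \kappa(\tau)e^{-\theta y}$. By \eqref{eqn:fk}, \eqref{eqn:sigma} and dominated convergence,
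\[
  Q_L(r) \leq \Sigma \longrightarrow \mu_\infty\int_\R e^z\,\P(S_k \geq z)\, dz = \mu_\infty\E[e^{S_k}].
\]
Letting $k \to \infty$ gives the upper bound.

For the lower bound, take $k = L$. Lemma \ref{lem:many-to-one} and \eqref{eqn:densityBounds} give
\[
  \Sigma(\underline{A}^c) \leq e^t\,\P(Y_t \geq x;\ \underline{A}^c) \leq \mu\int_0^\infty e^{-z}\,\P(\underline{A}^c \mid Y_t = x+z)\, dz.
\]
We have $\underline{f}^{t,y_1}(t) - x \to y_1 - \theta y$. So for large $L$, Lemma \ref{lem:bridge}(iii) applies on $[0,t]$, with $h = L$, to every $z \leq L^{1/3}/2$. Hence $\limsup\Sigma(\underline{A}^c) \to 0$ as $L \to \infty$, and \eqref{eqn:sharpLower} gives the lower bound.

\medskip\noindent\textit{The case $\tau = \infty$.}
Here $\mu\ell_T/T \to e^{-\theta y}/\sqrt{4\pi}$. Fix $y_2 \geq 0$ and let $\overline{A} = \{Y_s \leq \overline{f}^{t,y_2}(s), s \in [1,T]\}$. The number $e^{-L}Q_L(r)$ is the probability that one individual of $\calN_L$, chosen independently of the positions and of the future, has a descendant of norm at least $r$ at time $t$. Distinguish whether or not the frontier is crossed. Lemmas \ref{lem:frontier} and \ref{lem:many-to-one} give
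\begin{equation}
  \label{eqn:sharpUpper}
  Q_L(r) \leq Ce^L(1+y_2)e^{-y_2} + \Sigma(\overline{A}).
\end{equation}

When $Y_T = x-k-z$, the gaps $\overline{f}^{t,y_2}(T) - Y_T$ and $\underline{f}^{t,y_1}(T) - Y_T$ equal
\[
  z + k^{1/3} + y_2 - \theta y + o(1) \qquad \text{and} \qquad z - k^{1/3} + y_1 - \theta y + o(1).
\]
Fix $\epsilon > 0$. Take $L$ large in terms of $\epsilon$, and $k$ large in terms of $\epsilon$, $y$ and $y_2$. Eventually, the conditional probability of $\overline{A}$ in \eqref{eqn:sigma} vanishes for $z < -k^{2/5}$. By Lemma \ref{lem:bridge}(i), it is at most $C(k^{2/5} + z_+)\ell_T/T$ for all $z \leq t/5$. For each $z \geq k^{2/5}$, Lemma \ref{lem:bridge}(iv) shows that it is eventually at most $(1+\epsilon)z\ell_T/T$, and that the conditional probability of $\underline{A}$ is eventually at least $(1-\epsilon)z\ell_T/T$.

The remaining values of $z$ are negligible. Indeed, \eqref{eqn:tail} in dimension $1$ gives $e^z\P(S_k \geq z) \leq Ck^{2/5 - 3/2}$ for $|z| \leq k^{2/5}$, this being trivial for $z \leq -\frac32\log k + C$. Hence
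\[
  k^{2/5}\int_{|z| \leq k^{2/5}} e^z\,\P(S_k \geq z)\, dz \leq Ck^{-3/10}.
\]
Let $\mathcal{I}_k = \int_0^\infty ze^z\,\P(S_k \geq z)\, dz$. Dominated convergence and Fatou's lemma in \eqref{eqn:sigma} yield
\begin{align*}
  \limsup\Sigma(\overline{A}) &\leq \frac{e^{-\theta y}}{\sqrt{4\pi}}\left( (1+\epsilon)\mathcal{I}_k + Ck^{-3/10} \right),\\
  \liminf\Sigma(\underline{A}) &\geq \frac{e^{-\theta y}}{\sqrt{4\pi}}\left( (1-\epsilon)\mathcal{I}_k - Ck^{-3/10} \right).
\end{align*}
By \eqref{eqn:constants}, $\mathcal{I}_k \to \sqrt{2\pi}\,\K_* = \sqrt{4\pi}\,\kappa(\infty)$ as $k \to \infty$. Insert these bounds into \eqref{eqn:sharpUpper} and \eqref{eqn:sharpLower}. Then let, in this order, $k \to \infty$, $y_2 \to \infty$, $L \to \infty$ and $\epsilon \to 0$.
\end{proof}

We turn to the initial stretch. In large dimension the norms of the early individuals are forgotten, and only their number matters.

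\begin{lemma}
\label{lem:forget}
Fix $L, A, \delta > 0$. Uniformly in $r$ and in $\rho,\rho' \in [\sqrt{dL} - A, \sqrt{dL} + A]$,
\[
  U_r(t-L,\rho) \leq U_{r-\delta}(t-L,\rho') + o(1).
\]
\end{lemma}

\begin{proof}
Fix $h$ such that $2A\sqrt{L/(L+h)} < \delta$. Run the same BBM from $\rho e_1$ and from $\rho'e_1$ for a time $h$. The two copies of $u \in \calN_h$ have norms that differ by
\[
  \frac{|\rho - \rho'|\,|\rho + \rho' + 2X_h(u) \cdot e_1|}{\norm{\rho e_1 + X_h(u)} + \norm{\rho'e_1 + X_h(u)}}.
\]
After division by $\sqrt{d}$, the second factor of the numerator tends to $2\sqrt{L}$ and the denominator tends to $2\sqrt{L+h}$. These limits hold in probability, uniformly in $u$, $\rho$ and $\rho'$. So all the differences are at most $\delta$ with probability tending to $1$. The result follows from the branching property at time $h$ and \eqref{eqn:lipschitz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
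Fix $L, \delta > 0$, and let $r = m_t + y$. By Gaussian concentration and Lemma \ref{lem:many-to-one}, the variables $\norm{B_L} - \sqrt{dL}$ and $\max_{u \in \calN_L}|\norm{X_L(u)} - \sqrt{dL}|$ are tight as $d \to \infty$. In Lemma \ref{lem:forget}, average one of the two starting points over the law of $\norm{B_L}$, and take $A$ large. For every $\epsilon > 0$ we find that, with probability tending to $1$,
\[
  e^{-L}Q_L(r+\delta) - \epsilon \leq U_r(t-L,\norm{X_L(u)}) \leq e^{-L}Q_L(r-\delta) + \epsilon \quad \text{for all } u \in \calN_L.
\]
By the branching property, $\P(R_t < r) = \E\prod_{u \in \calN_L}(1 - U_r(t-L,\norm{X_L(u)}))$. Hence \eqref{eqn:yule} gives
\[
  \chi_L(Q_L(r-\delta)) - o(1) \leq \P(R_t < r) \leq \chi_L(Q_L(r+\delta)) + o(1), \qquad \chi_L(q) = \frac{1 - e^{-L}q}{1 - e^{-L}q + q}.
\]
Apply Lemma \ref{lem:sharp}, then let $L \to \infty$ and $\delta \to 0$. We obtain
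\[
  \P(R_t < m_t + y) \longrightarrow \frac{1}{1 + \kappa(\tau)e^{-\theta y}}.
\]
By \eqref{eqn:tight} the right side is a distribution function, so $\kappa(\tau) \in (0,\infty)$. Since $\theta_t \to \theta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shift}]
Fix $d$ and let $t \to \infty$. Then
\[
  r_t = \sqrt{2}t + \frac{d}{2\sqrt{2}}\log\frac{2et}{d} + o(1), \qquad \frac{b_t}{\theta_t} = \frac{1}{\sqrt{2}}\log\frac{t^2}{\sqrt{d}\,g(d^2)} + o(1).
\]
So $m_t - \sqrt{2}t - \frac{d-4}{2\sqrt{2}}\log t$ converges to $\frac{1}{\sqrt{2}}\log\zeta_d$, where $\zeta_d = (2e/d)^{d/2}\sqrt{d}\,g(d^2)$. Given $y$, by \eqref{eqn:klz} we can choose $t = t(d) \geq d^2$ so large that $\P(R_t \leq m_t + y)$ is within $1/d$ of $\E[\exp(-e^{-\sqrt{2}y}Z_d/\zeta_d)]$. By Theorem \ref{thm:limit}, this expectation tends to $1/(1 + \kappa(\infty)e^{-\sqrt{2}y})$ as $d \to \infty$. Thus $Z_d/\zeta_d$ converges in law to an exponential variable of mean $\kappa(\infty)$. Finally $g(d^2) \sim \frac{d}{2}\log d$, so $\kappa(\infty)\zeta_d \sim z_d$.
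\end{proof}

\end{document}
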